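\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\SOS}{\mathrm{SOS}}
\newcommand{\bz}{\mathbf z}

\title{The Sharp Asymptotic Bound in Ebenfelt's Weak SOS Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Hermitian polynomial on $\C^n$ which is not a sum of squared norms, although $A\|z\|^2$ is. We find the least possible rank $r_n$ of $A$ for every $n\ge2$. We then prove that the least possible rank of $A\|z\|^2$ is $nr_n-\frac73n+O(n^{2/3})\sim\frac32n^{5/3}$. The bound conjectured by Ebenfelt and proved by Wang, Yue and Zhou has order $n^{3/2}$.
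\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $\|z\|$ be the Euclidean norm on $\C^n$. Every Hermitian (that is, real valued) polynomial $A(z,\bar z)$ has the form
\begin{equation}\label{eq:inertia}
A=\sum_{\alpha=1}^P|f_\alpha|^2-\sum_{a=1}^N|g_a|^2,
\end{equation}
where the $f_\alpha$ and $g_a$ together are linearly independent holomorphic polynomials. The pair $(P,N)$ is the signature of $A$, and $P+N$ is its rank. We write $A\in\SOS_n$ when $N=0$. Multiplication by powers of $\|z\|^2$ can remove the negative squares, as in Quillen's theorem \cite{Qu68}. We study the polynomials for which one multiplication is enough:
\[
\mathcal A_n=\{A\notin\SOS_n:\ A\|z\|^2\in\SOS_n\},\qquad
R_n=\min_{A\in\mathcal A_n}\rank(A\|z\|^2).
\]

Ebenfelt \cite{Ebe17} was led to $R_n$ by Huang's lemma \cite{Hua99} and by the gap conjecture of Huang, Ji and Yin \cite{HJY} for proper maps between balls. His weak SOS conjecture was recently proved by Wang, Yue and Zhou.

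\begin{theorem}[Wang--Yue--Zhou \cite{WYZ}]\label{thm:WYZ}
Let $n\ge3$, and define $\kappa$ by $\binom\kappa2<n\le\binom{\kappa+1}2$. Then $R_n\ge\Lambda_n:=n\kappa-\binom\kappa2-1$.
\end{theorem}

Note that $\Lambda_n\sim\sqrt2\,n^{3/2}$. Their proof uses the estimate $\rank A\ge\kappa+1$ for $A\in\mathcal A_n$. Earlier results on the rank and the signature are in \cite{GH15,BG21,BGS22,GN23,Gao25,WYZ25}. For diagonal polynomials, the computations in \cite{WYZ26} suggest that the minimum is $\binom{n+1}2-1$ when $n\ge5$. Thus the known bounds and examples left the order of $R_n$ anywhere between $n^{3/2}$ and $n^2$.

We show that the order is $n^{5/3}$. Put
\begin{equation}\label{eq:rn}
r_n=\min_{k\ge2}\left\{\binom{k+1}2+\Big\lceil\frac nk\Big\rceil-1\right\}.
\end{equation}
Our first main result gives the optimal bound for the rank of $A$ in every dimension.

\begin{theorem}\label{thm:rankA}
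For every $n\ge2$, the least rank of a polynomial in $\mathcal A_n$ is $r_n$. It is attained in bidegree $(2,2)$, with signature $(r_n-1,1)$.
\end{theorem}

The second main result determines $R_n$ up to an error much smaller than $n$.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\begin{equation}\label{eq:main}
R_n=nr_n-\tfrac73n+O(n^{2/3}).
\end{equation}
In particular, $R_n=\frac32n^{5/3}+\frac12n^{4/3}+O(n)$. For every $n\ge2$,
\begin{equation}\label{eq:explicit}
s(n-s+1)\le R_n\le(n-k)(r_n-1)+\binom{k+2}3,
\end{equation}
where $s=\min\{r_n,\lceil n/2\rceil\}$ and $k$ is any minimizer in \eqref{eq:rn}.
\end{theorem}

Neither theorem assumes that $A$ is homogeneous or diagonal, and Theorem~\ref{thm:WYZ} is not used in the proofs. The lower bound in \eqref{eq:explicit} exceeds $\Lambda_n$ for every $n\ge23$ (Remark~\ref{rem:23}). For example, $\Lambda_{1000}=44009$, whereas $130438\le R_{1000}\le151690$. We do not determine the term $O(n^{2/3})$ in \eqref{eq:main}, and we claim no improvement of Theorem~\ref{thm:WYZ} for $n\le22$.

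\medskip
\noindent\textbf{Strategy.}
Let $W$ be the span of the $f_\alpha$ and $g_a$. The hypothesis forces the linear syzygies of $W$, contracted with a general functional $y\in W^*$, to produce all $n$ linear forms (Section~\ref{sec:syz}). We must therefore bound the rank of a matrix depending linearly on $y$. A related rank problem occurs for locally linearly dependent operator spaces, where the bounds in \cite[\S6]{dSP} are quadratic in the dimension.

Our approach is to write $y$ as a sum of evaluations at points. Each point contributes a controlled amount to the rank, and points in a common subspace share most of their contribution. The number of points needed is governed by the elements of $W$ that are singular at general points. Here we use ideas from the theory of secant varieties \cite{Adl87,Zak93,CC02}. This is carried out in Sections~\ref{sec:double} and~\ref{sec:full}, and it gives $\dim W\ge r_n$.

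To pass to $A\|z\|^2$, we distinguish two ranges. If $\dim W$ is much larger than $r_n$, the restriction method of \cite{WYZ} suffices (Section~\ref{sec:restr}). If $\dim W$ is close to $r_n$, we show that $W$ has at most about $\frac43n$ linear syzygies (Section~\ref{sec:near}). Section~\ref{sec:proofs} gives the matching examples and completes the proofs.

\section{Linear Syzygies and the SOS Hypothesis}\label{sec:syz}

In this section we reduce to the homogeneous case and express the hypothesis in terms of syzygies. A $p$-plane is a linear subspace of dimension $p$. ``General'' means ``in a suitable dense Zariski open set''.

\begin{lemma}\label{lem:homog}
For every Hermitian polynomial $A$ there is a bihomogeneous one, $\tilde A$, with the same signature as $A$, such that $\tilde A\|z\|^2$ has the same signature as $A\|z\|^2$.
\end{lemma}

\begin{proof}
Let $D$ bound the degrees of the polynomials in \eqref{eq:inertia}, and put $u=z_1^{D+2}$, $v=z_2^{D+3}$. For $f$ of degree at most $D+1$, with homogeneous parts $f_i$, set
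\[
\Psi f=v^{D+1}f(uz/v)=\sum_iu^iv^{D+1-i}f_i .
\]
This is a form of degree $(D+1)(D+3)$. Different terms of the sum involve different powers of $z_1$, so $\Psi$ is injective. Take $\tilde A=|uv^D|^2A(uz/v)$. It arises from \eqref{eq:inertia} by applying $(u/v)\Psi$ to each $f_\alpha$ and $g_a$. Likewise $\tilde A\|z\|^2$ arises from a decomposition of $A\|z\|^2$ by applying $\Psi$.
\end{proof}

Let $S_d$ be the space of forms of degree $d$ in $z$, and let $E=S_1$. For a subspace $W\subset S_d$, let $EW$ be the image and $K(W)$ the kernel of the multiplication map $E\otimes W\to S_{d+1}$. Put $\beta(W)=\dim K(W)$. For a syzygy $\theta=\sum\ell_a\otimes w_a\in K(W)$, a point $z\in\C^n$ and $y\in W^*$, write
\[
\theta(z)=\sum\ell_a(z)w_a\in W,\qquad M_y\theta=\sum y(w_a)\ell_a\in E.
\]

\begin{definition}
The space $W$ is \emph{full} if $M_y:K(W)\to E$ is surjective for some, and hence for general, $y\in W^*$.
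\end{definition}

The next lemma is essentially known; see \cite{Dan05,GH15} and \cite[\S4]{Gao25}.

\begin{lemma}\label{lem:positivity}
Let $A\in\mathcal A_n$ be bihomogeneous, and let $W$ be the span of the $f_\alpha$ and $g_a$ in \eqref{eq:inertia}. Then $W$ is full, $\beta(W)\ge nN$, and
\[
\rank(A\|z\|^2)\ge n\dim W-\beta(W)-nN.
\]
\end{lemma}

\begin{proof}
Let $V$ be the span of the $f_\alpha$. Let $T_+$ and $T_-$ be the matrices whose columns are the coefficient vectors of the $z_if_\alpha$ and of the $z_ig_a$. The coefficient matrix of $A\|z\|^2$ is $T_+T_+^*-T_-T_-^*\ge0$. Hence $\ker T_+^*\subset\ker T_-^*$, which says that $EW=EV$. This gives $\beta(W)\ge nN$, and the rank is at least $\rank T_+-\rank T_-\ge\dim EW-nN$.

Choose $y$ vanishing on $V$ with $y(g_1)=1$. For each $\ell\in E$ there is a syzygy in $\ell\otimes g_1+E\otimes V$, and $M_y$ maps it to $\ell$.
\end{proof}

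\section{Restriction to General Planes}\label{sec:restr}

In this section we prove three estimates by restriction. The last two adapt arguments from \cite[\S5]{WYZ}. For $B\subset S_d$, let $b_p(B)$ be the dimension of $B|_L$ for a general $p$-plane $L$. Since $L$ contains $p$ general points, $b_p(B)\ge\min\{p,\dim B\}$.

\begin{lemma}\label{lem:count}
We have $\beta(B)\le\sum_{p=1}^n\bigl(\dim B-b_p(B)\bigr)\le\binom{\dim B}2$.
\end{lemma}

\begin{proof}
Take a general basis $v_1,\dots,v_n$ of $\C^n$, and put $L_p=\Span\{v_1,\dots,v_p\}$. Let $K_p$ consist of the syzygies with $\theta(v_1)=\dots=\theta(v_p)=0$. For $\theta\in K_{p-1}$, the relation $\sum\ell_aw_a=0$ restricted to $L_p$ says that $\theta(v_p)$ vanishes on $L_p$. So $\dim K_{p-1}/K_p\le\dim B-b_p(B)$. Finally, $K_n=0$.
\end{proof}

\begin{lemma}\label{lem:moving}
Let $B\subset S_d$, let $L$ be a general $p$-plane, and let $w\in B$ vanish to order at least $\nu\ge1$ along $L$. Then $\Sym^\nu(L^*)\cdot(\partial_v^\nu w)|_L\subset B|_L$ for every $v\in\C^n$.
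\end{lemma}

\begin{proof}
Fix $\ell\in E$ and put $g_t(z)=z+t\ell(z)v$. The elements of $B$ vanishing to order $\nu$ along a plane form a vector bundle near the general point $L$ of the Grassmannian. So $w$ extends to a holomorphic family $w_t\in B$ such that $u_t=w_t\circ g_t^{-1}$ vanishes to order $\nu$ along $L$. For $z\in L$,
\[
w_t(z)=u_t(z+t\ell(z)v)=\frac{t^\nu}{\nu!}\,\ell(z)^\nu\,\partial_v^\nu w(z)+O(t^{\nu+1}).
\]
Hence $(\ell^\nu\partial_v^\nu w)|_L\in B|_L$. The powers $\ell^\nu|_L$ span $\Sym^\nu(L^*)$.
\end{proof}

For $s=\rank A$, the following inequality is due to Gao \cite[\S3]{Gao25}. We need it also when $\rank A$ is larger than $s$.

\begin{proposition}\label{prop:restr}
If $A$ is bihomogeneous and $1\le s\le\min\{\rank A,\lceil n/2\rceil\}$, then $\rank(A\|z\|^2)\ge s(n-s+1)$.
\end{proposition}

\begin{proof}
Let $A(z,\xi)$ be the polarization of $A$. As $\xi$ varies, let $W$ be the span of the forms $A(\cdot,\xi)$, and let $H$ be the span of the forms $(z\cdot\xi)A(\cdot,\xi)$. Their dimensions are the ranks of $A$ and $A\|z\|^2$. Put $\delta_p=b_{p+1}(H)-b_p(H)$, with $b_0(H)=0$. A general linear form divides a nonzero element of $H$, so $\delta_{n-1}\ge1$. We claim that
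\begin{equation}\label{eq:delta}
\delta_{p-1}\ge\min\{\delta_p+1,\ p,\ s\},\qquad1\le p\le n-1.
\end{equation}

Let $L'$ be a general $(p+1)$-plane, and let $L=\{\ell=0\}$ be a general hyperplane in $L'$. The multiples of $\ell$ in $H|_{L'}$ form a space $\ell\tilde Q$ of dimension $\delta_p$. The multiples of a general $u\in L^*$ in $H|_L$ form a space of dimension $\delta_{p-1}$.

If a nonzero element of $\tilde Q$ vanishes on $L$, then Lemma~\ref{lem:moving} gives $q\Sym^\nu(L^*)\subset H|_L$ with $q\ne0$ and $\nu\ge2$. In this case $\delta_{p-1}\ge p$. Otherwise $Q=\tilde Q|_L$ has dimension $\delta_p$, and the same lemma gives $L^*Q\subset H|_L$. So $\delta_{p-1}\ge\delta_p$. If equality holds, then the multiples of a general $u$ in $H|_L$ are exactly $uQ$. Taking $u=(z\cdot\xi)|_L$, we get $A(\cdot,\xi)|_L\in Q$ for general $\xi$. Hence $W|_L\subset Q$, and $\delta_{p-1}\ge b_p(W)\ge\min\{p,s\}$. This proves \eqref{eq:delta}.

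Downward induction now gives $\delta_p\ge\min\{n-p,p+1,s\}$. The sum of these bounds over $0\le p\le n-1$ is $\sum_{i=1}^s(n-2i+2)=s(n-s+1)$.
\end{proof}

\section{Double Points and Stationary Indices}\label{sec:double}

In this section we relate the rank of $M_y$ to the forms that are singular at general points.

Let $B\subset S_d$ with $d\ge1$. A form $w$ is \emph{singular} at $z$ if $dw_z=0$; it then vanishes at $z$, by Euler's identity. Let $B(z_1,\dots,z_j)$ be the space of elements of $B$ singular at the points $z_1,\dots,z_j\in\C^n$. Let $\tau(B)$ be the codimension of $B(z)$ in $B$ for general $z$.

Write $\ev_z\in B^*$ for evaluation at $z$, and let $X_B\subset B^*$ be the closure of the set of all $\ev_z$. For general $z$, the annihilator of $B(z)$ is the tangent space of $X_B$ at $\ev_z$. Thus $\tau(B)=\dim X_B\le n$. For $B\ne0$, the quotients of elements of $B$ generate a field of transcendence degree $\tau(B)-1$. The function $\tau$ is monotone and subadditive, and $\tau(B)\le1$ only if $\dim B\le1$.

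We also use the spaces
\[
C_B(z)=\{dw_z:\ w\in B,\ w(z)=0\}\subset E.
\]
If $B\ne0$ and $z$ is general, then $\dim C_B(z)=\tau(B)-1$.

\begin{lemma}\label{lem:dominant}
Let $L$ be a general plane with $\dim L\ge\tau(B)$. Then restriction to $L$ is injective on $B$. Let $B'\subset B$ be any subspace, and let $x_1,\dots,x_m$ be general points of $L$. Then the forms $w\in B'$ with $w|_L$ singular at all the $x_a$ make up a space of the same dimension as $B'(u_1,\dots,u_m)$, for general $u_a\in\C^n$.
\end{lemma}

\begin{proof}
A general such $L$ is transverse to the kernel of the differential of $z\mapsto\ev_z$ at a general point of $L$. So $L\to X_B$ is dominant, which gives the first claim. Both spaces in the second claim are the annihilator in $B'$ of the tangent spaces of $X_B$ at $m$ general points.
\end{proof}

For the rest of this section, $W\subset S_d$ is a full space of dimension $r$. For general points $z_1,z_2,\dots$, put
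\[
\tau_j=\tau\bigl(W(z_1,\dots,z_j)\bigr),\qquad
\omega=\dim\bigl(C_W(z_1)\cap C_W(z_2)\bigr).
\]
Then $\tau_0\ge\tau_1\ge\cdots$ and $\dim W(z_1,\dots,z_j)=\sum_{i\ge j}\tau_i$. Let $J$ be the first index with $\tau_J=0$. For $l\ge1$ general points,
\begin{equation}\label{eq:omega}
\dim\sum_{i=1}^lC_W(z_i)\le l(\tau_0-1)-(l-1)\omega .
\end{equation}
Let $\theta\in K(W)$. The relation $\sum\ell_aw_a=0$ shows that the form $\theta(z)$ vanishes at $z$, and differentiating it gives $M_{\ev_z}\theta=-d(\theta(z))_z$. Therefore, for any subspace $B\subset W$,
\begin{equation}\label{eq:diff}
\theta(z)\in B\quad\Longrightarrow\quad M_{\ev_z}\theta\in C_B(z).
\end{equation}

Our main tool is the following variant of Terracini's lemma.

\begin{lemma}\label{lem:tool}
Let $j,m\ge0$ and $0\le p\le n$. Take general points $z_1,z_2,\dots$, put $L=\Span\{z_1,\dots,z_p\}$, and take general points $x_1,\dots,x_m\in L$. Assume that
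\begin{equation}\tag{$*$}
\text{no nonzero }w\in W(z_1,\dots,z_j)\text{ has }w|_L\text{ singular at all the }x_a.
\end{equation}
Let $Z$ consist of the $x_a$ and the $z_i$ with $i\le\min\{p,j\}$. Then for every subspace $B\subset W$, which may depend on the points,
\begin{equation}\label{eq:tool}
n\le p\dim(W/B)+\dim\sum_{x\in Z}C_B(x)+\dim\sum_{p<i\le j}C_W(z_i).
\end{equation}
\end{lemma}

\begin{proof}
Write $x_a=\sum_{i\le p}t_{ai}z_i$, and consider the map
\[
\Phi_\epsilon(z,t)=\sum_{i\le j}\ev_{z_i}+\epsilon\sum_a\ev_{x_a}\in W^*.
\]
Take its derivatives in the $z_i$ with $i\le j$, together with $\epsilon^{-1}$ times its derivatives in the $t_{ai}$. As $\epsilon\to0$, they converge to functionals whose common kernel is zero, by $(*)$. So $\Phi_\epsilon$ is dominant for small $\epsilon\ne0$. Rescaling $t$ shows that $\Phi_1$ is dominant. Hence $M_y$ is surjective for $y=\Phi_1(z,t)$ with $(z,t)$ general.

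The syzygies with $\theta(L)\subset B$ form a subspace of codimension at most $p\dim(W/B)$ in $K(W)$. By \eqref{eq:diff}, $M_y$ maps this subspace into the sum of the spaces appearing in \eqref{eq:tool}.
\end{proof}

We will use three consequences. First, by Lemma~\ref{lem:dominant}, condition $(*)$ holds with $m=J-j$ whenever $j\le J$ and the general space $W(z_1,\dots,z_j)$ lies in a fixed subspace $B$ with $\tau(B)\le p$.

Second, suppose that $(*)$ holds with $j=p\ge2$, and that $\tau_1\ge1$. Take $B=W(z_1)$. Then $C_B(z_1)=0$, and every other point of $Z$ forms a general pair with $z_1$. Hence
\begin{equation}\label{eq:onepoint}
n\le p\tau_0+(p-1+m)(\tau_1-1).
\end{equation}

Third, let $l\ge1$, and take $p=\tau_l$, $j=p+l$ and $B=0$. By Lemma~\ref{lem:dominant}, restriction to $L$ is injective on $W(z_{p+1},\dots,z_j)$. So $(*)$ holds for large $m$ (for $m=0$ if $p=0$), and \eqref{eq:omega} gives
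\begin{equation}\label{eq:crude}
n\le\tau_lr+l(\tau_0-1)-(l-1)\omega .
\end{equation}

\begin{definition}
An index $j\in\{0,\dots,J\}$ is \emph{stationary} if there is a fixed subspace $B\subset W$ with $\tau(B)=\tau_j$ that contains $W(z_1,\dots,z_j)$ for general $z_1,\dots,z_j$.
\end{definition}

The indices $0$ and $J$ are stationary, with $B=W$ and $B=0$. For any stationary $j$ we have $B(z_1,\dots,z_j)=W(z_1,\dots,z_j)$. By monotonicity, each of the first $j$ points imposes exactly $\tau_j$ conditions on $B$. Thus
\begin{equation}\label{eq:dimB}
\dim B=j\tau_j+\sum_{i\ge j}\tau_i=\sum_{i\ge0}\min\{\tau_i,\tau_j\}.
\end{equation}

\begin{lemma}\label{lem:flat}
If $j\le J$ and $\tau_j=\tau_{j+1}$, then $j$ is stationary.
\end{lemma}

\begin{proof}
Let $T_z\subset W^*$ be the annihilator of $W(z)$, and put $Y(z_1,\dots,z_j)=\sum T_{z_i}$. For general points, $T_z\cap Y(z_1,\dots,z_j)$ has dimension $\tau_0-\tau_j$. The hypothesis therefore gives
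\[
T_z\cap Y(z_1,\dots,z_j)=T_z\cap Y(z_1,\dots,z_{j+1})=T_z\cap Y(z_2,\dots,z_{j+1}).
\]
Exchanging the points one at a time, we see that this space $F_z$ does not depend on the general tuple $(z_1,\dots,z_j)$. Let $Y_0$ be the span of the $F_z$ for general $z$. Finitely many of them suffice, so $Y_0\subset Y(z_1,\dots,z_j)$ for a general tuple, and $T_z\cap Y_0=F_z$. The annihilator $B$ of $Y_0$ then contains $W(z_1,\dots,z_j)$, and $\tau(B)=\dim T_z/F_z=\tau_j$.
\end{proof}

The next proposition finds a quadratic Veronese system inside $W$. It is modelled on the study of contact divisors in \cite{CC02}. We write $\Delta^2$ for the span of the products of two elements of $\Delta$.

\begin{proposition}\label{prop:veronese}
Let $p\ge2$. Suppose that $\tau_{p-1}=2$, $\tau_p=1$, and $p-1$ is not stationary. Then there are a form $q\ne0$ and a $(p+1)$-dimensional space $\Delta$ of forms such that, for general $z_1,\dots,z_p$,
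\[
W(z_1,\dots,z_{p-1})\subset q\Delta^2\subset W,\qquad W(z_1,\dots,z_p)=\C\,qD^2.
\]
Here $D$ is the member of $\Delta$ vanishing at $z_1,\dots,z_p$, and it is irreducible.
\end{proposition}

\begin{proof}
We identify forms that differ by a nonzero constant. Write $\bz=(z_1,\dots,z_p)$ and $\bz'=(z_1,\dots,z_{p-1})$. The space $W(\bz)$ is spanned by one form $w_\bz$, and $\dim W(\bz')=3$.

The quotients of elements of $W(\bz')$ generate a field of transcendence degree one. By the theorems of L\"uroth and Bertini \cite{Sch00}, its algebraic closure in the function field of $\mathbb P^{n-1}$ is $\C(P_0/P_1)$, where $P_0,P_1$ are coprime forms spanning a pencil whose general member is irreducible. Hence
\[
W(\bz')=\{q\,b(P_0,P_1):b\in\mathcal B\},
\]
where $q$ is a form and $\mathcal B$ is a three-dimensional space of binary forms of some degree $h\ge2$ without common zero. These data depend only on $\bz'$.

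At a general point of $\mathbb P^1$, the vanishing orders of $\mathcal B$ are $0,1,2$. So $w_\bz$ has order exactly two at $z_p$. It has exactly one irreducible factor $D_p$ vanishing there, namely the member of the pencil through $z_p$. By symmetry, $w_\bz$ has order two at each $z_i$, and it has a unique irreducible factor $D_i$ vanishing at $z_i$.

Suppose that $D_1\ne D_p$ for general $\bz$. Then $z_1$ is not a base point of the pencil. So $D_1$ divides either $q$ or the member through $z_1$, and therefore does not change when $z_p$ moves. By symmetry, each $D_i$ depends only on $z_i$. In particular, the pencil is independent of $\bz'$. Changing one point of $\bz$ thus multiplies $w_\bz$ by an element of the fixed field $\C(P_0/P_1)$. Hence $B=W\cap w_\bz\,\C(P_0/P_1)$ is independent of the general tuple $\bz$. It contains $W(\bz')$ and has $\tau(B)=2$, so $p-1$ is stationary. This is a contradiction.

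Thus all the $D_i$ equal one form $D_\bz$. The general member of the pencil then vanishes at $z_1$, so $P_0(z_1)=P_1(z_1)=0$. Since $w_\bz$ has order two at $z_1$, we get $h=2$. Therefore
\[
W(\bz')=q\Span\{P_0^2,P_0P_1,P_1^2\},\qquad w_\bz=qD_\bz^2 .
\]
The form $q=w_\bz/D_\bz^2$ is independent of $z_p$, and so, by symmetry, of all the points.

For a general set $\mathbf a$ of $p+1$ points, let $\Delta(\mathbf a)$ be the span of the $p+1$ forms $D_\bz$ with $\bz\subset\mathbf a$. Each of them vanishes at every point of $\mathbf a$ except the omitted one, so they are independent. For $\bz'\subset\mathbf a$, two of these forms span the pencil of $\bz'$. Hence $D_{(\bz',a')}\in\Delta(\mathbf a)$ for any further general point $a'$. It follows that $\Delta(\mathbf a)$ is unchanged when one point of $\mathbf a$ is replaced by $a'$. So it is a fixed space $\Delta$. Finally, $q$ times a product of two of the basis forms lies in some $W(\bz')$, which gives $q\Delta^2\subset W$.
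\end{proof}

\section{The Dimension of a Full Space}\label{sec:full}

In this section we prove that a full space has dimension at least $r_n$. We keep the notation of Section~\ref{sec:double}, and put
\[
F_l=l\left(r+1-\binom{l+1}2\right).
\]
The inequality $n\le F_l$ is equivalent to $r\ge\binom{l+1}2+\lceil n/l\rceil-1$. Define
\[
k=\min\bigl\{\max\{j,\tau_j\}:\ j\text{ is stationary}\bigr\},\qquad t=\tau_k .
\]
Then $t\le k\le\min\{\tau_0,J\}$. Also $k\ge2$. Indeed, a stationary $j\le1$ with $\tau_j\le1$ has $\dim B\le1$, so $\tau_1=0$ by \eqref{eq:dimB}. Then \eqref{eq:crude} with $l=1$ gives $n\le\tau_0-1$, which is impossible.

If $i<k$ and $\tau_i<k$, then $i$ is not stationary, so $\tau_i>\tau_{i+1}$ by Lemma~\ref{lem:flat}. Consequently
\begin{equation}\label{eq:stair}
\tau_i\ge\min\{k,\ \tau_l+l-i\},\qquad0\le i\le l\le k .
\end{equation}
Define the \emph{excess} $e=\sum_{i\ge1}\bigl(\tau_i-\max\{k-i,0\}\bigr)$. By \eqref{eq:stair} with $l=k$, its terms are nonnegative, and the $i$th term is at least $\min\{i,t\}$ for $i\le k$. Thus
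\begin{equation}\label{eq:excess}
r=\tau_0+\binom k2+e,\qquad e\ge tk-\binom t2,\qquad\tau_1\le k-1+e,
\end{equation}
and
\begin{equation}\label{eq:Fk}
k(\tau_0-1)=F_k+k(k-2-e).
\end{equation}

\begin{proposition}\label{prop:full}
We have $n\le F_l$ for some $l\in\{k-2,k-1,k\}$ with $l\ge2$. In particular, $r\ge r_n$. Moreover, if $t\ge2$, then either $F_k-n\ge tk^2/24$, or $t=2$ and $F_k-n\ge(k-3)\omega$.
\end{proposition}

\begin{proof}
In the first two cases, $j$ is a stationary index with $\max\{j,\tau_j\}=k$, and $B$ is the corresponding subspace.

\smallskip
\emph{Case 1: $t\ge1$ and $\tau_j=k$.} Here $J>k$. By \eqref{eq:dimB} and \eqref{eq:stair},
\begin{align*}
\dim B-J&=\sum_{i<J}\bigl(\min\{\tau_i,k\}-1\bigr)\ge k-1+\sum_{i=1}^k\bigl(k-i+\min\{i,t\}-1\bigr)\\
&=\binom{k+1}2-1+(t-1)\Bigl(k-\frac t2\Bigr).
\end{align*}
Apply Lemma~\ref{lem:tool} with $p=k$ and $m=J-j$. The set $Z$ has $J$ points, so
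\[
n\le k(r-\dim B)+J(k-1)\le F_k-\tfrac12(t-1)k^2 .
\]
This proves both assertions in this case.

\smallskip
\emph{Case 2: $t\ge1$ and $\tau_j<k$.} Now $j=k$. By \eqref{eq:dimB},
\[
\dim B\ge(k+1)t+(J-k-1).
\]
In particular $\dim B>1$, so $t=\tau(B)\ge2$. Apply Lemma~\ref{lem:tool} with $p=t$ and $m=J-k$, and use \eqref{eq:omega}:
\[
n\le t(r-\dim B)+(J-k+t)(t-1)+(k-t)(\tau_0-1)-(k-t-1)\omega .
\]
The first two terms add up to at most $tr-kt^2$. Also $\tau_0\le r-\binom k2-tk+\binom t2$ by \eqref{eq:excess}. Substituting these bounds gives
\[
F_k-n\ge t\binom{k+1}2-(k-t)\binom t2-k^2+k+(k-t-1)\omega .
\]
For $t=2$, the right side is $k+2+(k-3)\omega$. For $t\ge3$, we use $(k-t)(t-1)\le k^2/4$. The right side is then at least $(\frac38t-1)k^2\ge tk^2/24$.

\smallskip
\emph{Case 3: $t=0$.} By \eqref{eq:crude} with $l=k$ and \eqref{eq:Fk}, we have $n\le F_k$ if $e\ge k-2$. So assume that $e\le k-3$, which forces $k\ge3$. If $\tau_{k-2}\ge3$, then \eqref{eq:stair} gives $\tau_i\ge k+1-i$ for $1\le i\le k-2$, and hence $e\ge k-2$. Therefore $\tau_{k-2}=2$, and $\tau_{k-1}=1$ by \eqref{eq:stair}. The index $k-2$ is not stationary, by the definition of $k$.

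Proposition~\ref{prop:veronese}, with $p=k-1$, now provides $B=q\Delta^2\subset W$, where $\dim\Delta=k$. Note that $\tau(B)=\tau(\Delta)\le k$. Let $D\in\Delta$ be the member through the general points $z_1,\dots,z_{k-1}$. There are three possibilities.

(a) \emph{$\tau(B)\le k-2$.} Then $k\ge4$. Since $W(z_1,\dots,z_{k-2})\subset B$, condition $(*)$ holds with $p=j=k-2$ and $m=2$. By \eqref{eq:onepoint}, \eqref{eq:excess} and $e\le k-3$,
\[
n\le(k-2)\tau_0+(k-1)(k-2+e)\le(k-2)(\tau_0+e+k)=F_{k-2}.
\]

(b) \emph{$\tau(B)\ge k-1$, and $D$ does not vanish on $\Span\{z_1,\dots,z_{k-1}\}$.} The relations among a basis of $\Delta$ form a prime ideal of height at most one without linear forms. So there is at most one quadratic relation, and $\dim B\ge\binom{k+1}2-1$. Condition $(*)$ holds with $p=j=k-1$ and $m=1$, because $qD^2$ does not vanish at $x_1$. Lemma~\ref{lem:tool} gives
\[
n\le(k-1)\left(r-\binom{k+1}2+1\right)+k(k-1)=F_{k-1}.
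\]

(c) \emph{$D$ vanishes on $\Span\{z_1,\dots,z_{k-1}\}$.} Move $z_1$ and $z_2$ slightly within the irreducible cone $\{D=0\}$. The tuple stays general, and $D$ is still the member through it. So this cone contains the span of any two of its points, and $D$ is linear. Thus $\Delta\subset E$, $\dim B=\binom{k+1}2$, and $C_B(x)\subset\Delta$ whenever $q(x)\ne0$. Lemma~\ref{lem:tool} with $p=j=k$ and $m=0$ gives
\[
n\le k\left(r-\binom{k+1}2\right)+k=F_k .\qedhere
\]
\end{proof}

\section{Syzygies of Nearly Extremal Spaces}\label{sec:near}

In this section we count the syzygies of a full space whose dimension is close to $r_n$. Put $\lambda=n^{1/3}$. All implied constants are absolute.

The function $\phi(x)=x(x+1)/2+n/x-1$ satisfies $\phi''\ge1$ for $x>0$ and $\phi'(\lambda)=\frac12$, and $\phi''$ is bounded near $\lambda$. Hence its minimum is attained at $\lambda+O(1)$, and
\begin{equation}\label{eq:rnasym}
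r_n=\min\phi+O(1)=\tfrac32\lambda^2+\tfrac12\lambda+O(1).
\end{equation}
Moreover, for $\eta\ge0$,
\begin{equation}\label{eq:convex}
\phi(l)\le r_n+\eta\quad\Longrightarrow\quad l=\lambda+O\bigl(\sqrt{1+\eta}\bigr).
\end{equation}

\begin{proposition}\label{prop:near}
Let $n$ be large, and let $W$ be a full space of dimension $r=r_n+\eta$, where $0\le\eta\le3\lambda$. Then
\[
\beta(W)\le\tfrac43n+O\bigl((1+\eta)\lambda^2\bigr).
\]
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:full}.

\smallskip
\emph{Step 1: the sizes of the invariants.} By Proposition~\ref{prop:full} and \eqref{eq:convex}, we have $k=\lambda+O(\sqrt{1+\eta})$. In particular $k\sim\lambda$. The definition of $r_n$ gives $l\bigl(r_n-\binom{l+1}2\bigr)<n$, and so
\begin{equation}\label{eq:slack}
F_l-n\le l(1+\eta)\qquad(l\ge2).
\end{equation}
The last assertion of Proposition~\ref{prop:full} then gives $t=O(1)$. From \eqref{eq:crude} with $l=k$, together with \eqref{eq:Fk} and \eqref{eq:slack},
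\begin{equation}\label{eq:eomega}
ke+(k-1)\omega\le k(1+\eta)+k(k-2)+tr .
\end{equation}
So $e$ and $\omega$ are $O(\lambda)$. By \eqref{eq:excess},
\[
\tau_1=O(\lambda),\qquad\tau_0=\lambda^2+O\bigl(\lambda\sqrt{1+\eta}\bigr).
\]

We claim that $\omega\le k+O(1+\eta)$. For $t=0$, this follows from \eqref{eq:eomega}. For $t=1$, we have $\tau_{k+1}=0$ and $\tau_0\le r-\binom{k+1}2$. Then \eqref{eq:crude} with $l=k+1$ gives $k\omega\le F_{k+1}-n+k^2-1$, and we apply \eqref{eq:slack}. For $t\ge2$, Proposition~\ref{prop:full} and \eqref{eq:slack} give either $1+\eta\ge k/12$ or $(k-3)\omega\le k(1+\eta)$. In both cases $\omega=O(1+\eta)$. This proves the claim, and hence
\begin{equation}\label{eq:head}
(\omega+2)\tau_0\le n+O\bigl((1+\eta)\lambda^2\bigr).
\end{equation}

\smallskip
\emph{Step 2: reduction to a subspace.} Fix general points $z,z'$, and put $B=W(z)+W(z')$. Then
\[
\dim B=r-\tau_0+\tau_1=\tfrac12k^2+O(\lambda),\qquad\tau(B)\le2\tau_1=O(\lambda).
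\]
Let $K'\subset K(W)$ be the common kernel of $M_{\ev_z}$ and $M_{\ev_{z'}}$. By \eqref{eq:diff}, its codimension is at most $2\tau_0$.

We use an observation going back to Flanders \cite{Fla62}. The rank of $M_{\ev_x}$ is constant for $x$ near $z$. So each $\theta\in K'$ extends to a holomorphic family $\theta_x\in\ker M_{\ev_x}$. Differentiating at $z$ shows that $M_y\theta$ lies in the image of $M_{\ev_z}$, and hence in $C_W(z)$, for every $y$ in the tangent space $T_z$ of $X_W$ at $\ev_z$. The same holds at $z'$. We obtain a linear map
\[
K'\longrightarrow\Hom\bigl(T_z\cap T_{z'},\ C_W(z)\cap C_W(z')\bigr),\qquad\theta\longmapsto(y\mapsto M_y\theta).
\]
Since $B$ is the annihilator of $T_z\cap T_{z'}$, the kernel of this map lies in $K(B)$. Therefore
\begin{equation}\label{eq:split}
\beta(W)\le(\omega+2)\tau_0+\beta(B).
\end{equation}

\smallskip
\emph{Step 3: a form vanishing on a plane.} We show that, for some absolute constant $u$, the general space $W(z_1,\dots,z_{k-u})$ contains a nonzero form vanishing on $\Span\{z_1,\dots,z_{k-u}\}$. If this fails for a given $u$, then $(*)$ holds with $p=j=k-u$ and
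\[
m=\dim W(z_1,\dots,z_{k-u})\le\binom{u+1}2+e .
\]
By \eqref{eq:onepoint}, $n\le(k-u)\tau_0+O(\lambda^2+u^2\lambda)$. On the other hand, $k\tau_0\le n+O(\lambda^2)$ by \eqref{eq:Fk} and \eqref{eq:slack}. Hence $u\tau_0\le C(\lambda^2+u^2\lambda)$ for an absolute constant $C$. Since $\tau_0\sim\lambda^2$, this is false for a fixed integer $u>2C$ and all large $n$.

\smallskip
\emph{Step 4: the restrictions of $B$.} We claim that
\begin{equation}\label{eq:bp}
b_p(B)\ge\binom{p+1}2,\qquad1\le p\le k-u-1.
\end{equation}
Let $L$ be the span of $p$ general points. By Step 3 with $z_1=z$, some nonzero $w\in B$ vanishes on $L$ and is singular at these $p$ points. If $w$ has order at least two along $L$, then \eqref{eq:bp} follows from Lemma~\ref{lem:moving}.

Otherwise, let $Q$ be the span of all $(\partial_vw')|_L$, where $v\in\C^n$ and $w'\in B$ vanishes on $L$. This space depends only on $L$. It contains a nonzero form vanishing at $p$ general points of $L$, so $\dim Q>p$. By Lemma~\ref{lem:moving}, $L^*Q\subset B|_L$. Lemma~\ref{lem:count}, applied on $L$ to a $p$-dimensional subspace of $Q$, gives $\dim L^*Q\ge p^2-\binom p2=\binom{p+1}2$. This proves \eqref{eq:bp}.

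Now apply Lemma~\ref{lem:count} to $B$. By \eqref{eq:bp}, the terms with $p<k-u$ add up to at most
\[
\tfrac12k^3-\tfrac16k^3+O(\lambda^2).
\]
Each later term is at most $\dim B-\binom{k-u}2=O(\lambda)$. The terms with $p\ge\tau(B)$ vanish by Lemma~\ref{lem:dominant}. Thus
\[
\beta(B)\le\tfrac13k^3+O(\lambda^2)=\tfrac13n+O\bigl((1+\eta)\lambda^2\bigr).
\]
Together with \eqref{eq:head} and \eqref{eq:split}, this completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:rankA} and \ref{thm:main}}\label{sec:proofs}

We first construct the examples. For $k=2$, the underlying forms correspond, after a change of coordinates, to McCullough's ideals of quadrics with large projective dimension \cite{McC11,HMMS}.

\begin{proposition}\label{prop:example}
Let $2\le k\le n$ and $m=\lceil n/k\rceil-1$. There is $A\in\mathcal A_n$ of bidegree $(2,2)$, with $N=1$ and rank $r=\binom{k+1}2+m$, such that
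\[
\rank(A\|z\|^2)\le(n-k)(r-1)+\binom{k+2}3 .
\]
\end{proposition}

\begin{proof}
Split the coordinates as $z=(x,a_1,\dots,a_m)$, where $x\in\C^k$ and $a_j\in\C^{t_j}$ with $1\le t_j\le k$. Put $q=x_1^2+\dots+x_k^2$ and $f_j=\sum_{i\le t_j}a_{j,i}x_i$, and let
\[
A_0=\|x\|^4-\epsilon|q|^2,\qquad A=A_0+\sum_{j=1}^m\gamma_j|f_j|^2 .
\]
Here $\epsilon$ is slightly larger than $1/k$, and the $\gamma_j>0$ are chosen below. Declare the quadrics $x_i^2$ and $\sqrt2\,x_ix_l$ $(i<l)$ to be orthonormal. Then $A_0$ corresponds to the operator $I-\epsilon qq^*$, and $\langle q,q\rangle=k$. So $A$ has signature $(r-1,1)$. With $a=(a_1,\dots,a_m)$,
\begin{equation}\label{eq:blocks}
A\|z\|^2=A_0\|x\|^2+\sum_j\Bigl(A_0\|a_j\|^2+\gamma_j|f_j|^2\|x\|^2\Bigr)+\sum_j\gamma_j|f_j|^2\|a\|^2 .
\end{equation}

At $\epsilon=1/k$, the polynomial $A_0$ is the sum of squares of an orthonormal basis of $q^\perp$. This space contains $x_ix_l$ and $x_i^2-x_l^2$ for $i\ne l$, so its products with the $x_i$ span all cubics in $x$. Hence $A_0\|x\|^2$ is positive definite on these cubics, and it remains so for $\epsilon$ near $1/k$. Its rank is $\binom{k+2}3$.

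The $j$th term of the middle sum corresponds to the operator
\[
I-\epsilon\sum_{l\le t_j}u_lu_l^*+\gamma_j\sum_{l\le k}v_lv_l^*,\qquad u_l=a_{j,l}\,q,\quad v_l=x_lf_j,
\]
on the tensor product of the linear forms in $a_j$ with the quadrics in $x$. Vectors with different indices $l$ are orthogonal. For $l\le t_j$,
\[
\langle u_l,u_l\rangle=k,\qquad\langle v_l,v_l\rangle=\tfrac12(t_j+1),\qquad\langle u_l,v_l\rangle=1.
\]
On the plane spanned by $u_l$ and $v_l$, the operator has at most one nonpositive eigenvalue, and its determinant is
\[
(1-\epsilon k)\bigl(1+\tfrac12\gamma_j(t_j+1)\bigr)+\epsilon\gamma_j .
\]
This vanishes for
\[
\gamma_j=\frac{\epsilon k-1}{\epsilon-\frac12(\epsilon k-1)(t_j+1)},
\]
which is positive when $\epsilon$ is slightly larger than $1/k$. On the orthogonal complement of these $t_j$ planes, the operator is positive definite. So it is positive semidefinite of rank $t_j\bigl(\binom{k+1}2-1\bigr)$.

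The last sum in \eqref{eq:blocks} consists of $m(n-k)$ squares. Since $\sum t_j=n-k$, adding the ranks gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankA}]
Let $A\in\mathcal A_n$. By Lemmas~\ref{lem:homog} and~\ref{lem:positivity}, there is a full space of dimension $\rank A$. Proposition~\ref{prop:full} gives $\rank A\ge r_n$. A minimizer $k$ in \eqref{eq:rn} satisfies $k\le n$, so Proposition~\ref{prop:example} shows that $r_n$ is attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:homog}, it is enough to consider bihomogeneous $A\in\mathcal A_n$. The bounds \eqref{eq:explicit} follow from Theorem~\ref{thm:rankA} and Propositions~\ref{prop:restr} and~\ref{prop:example}. A minimizer in \eqref{eq:rn} satisfies $k=\lambda+O(1)$ by \eqref{eq:convex}. So, by \eqref{eq:rnasym}, the upper bound in \eqref{eq:explicit} equals
\[
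nr_n-n-\tfrac32n+\tfrac16n+O(\lambda^2)=nr_n-\tfrac73n+O(n^{2/3}).
\]

For the lower bound, let $n$ be large. Put $\rho=\rank(A\|z\|^2)$ and $\rank A=r_n+\eta$, where $\eta\ge0$. If $\eta>3\lambda$, then Proposition~\ref{prop:restr} with $s=\lceil r_n+3\lambda\rceil$ gives
\[
\rho\ge nr_n+3\lambda^4-\bigl(\tfrac94+o(1)\bigr)\lambda^4\ge nr_n .
\]

Suppose that $\eta\le3\lambda$, and let $W$ be the space in Lemma~\ref{lem:positivity}. If $N=1$, that lemma and Proposition~\ref{prop:near} give
\[
\rho\ge nr_n+n\eta-\tfrac73n-O\bigl((1+\eta)\lambda^2\bigr)\ge nr_n-\tfrac73n-O(\lambda^2).
\]
If $N\ge2$, then $\beta(W)\ge2n$. Proposition~\ref{prop:near} then forces $\eta\ge c\lambda$ for an absolute constant $c>0$, and it also gives $\beta(W)=O(n)$. Hence
\[
\rho\ge nr_n+n\eta-2\beta(W)\ge nr_n .
\]
This proves \eqref{eq:main}. The expansion of $R_n$ in powers of $n$ follows from \eqref{eq:rnasym}.
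\end{proof}

\begin{remark}\label{rem:23}
The lower bound in \eqref{eq:explicit} exceeds $\Lambda_n$ for $n\ge23$. For $23\le n\le36$, this is a direct evaluation with $r_n=\lceil n/3\rceil+5$. For $n\ge37$, we have $\kappa\ge9$. Also $s\ge\kappa+2$, because $r_n\ge\frac32n^{2/3}-1$ and $\kappa<\sqrt{2n}+1$. Since $n>\binom\kappa2$,
\[
s(n-s+1)-\Lambda_n\ge2n+\binom\kappa2+1-(\kappa+1)(\kappa+2)>0 .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adl87} B. {\AA}dlandsvik, \emph{Joins and higher secant varieties}, Math. Scand. \textbf{61} (1987), 213--222.

\bibitem{BG21} J. Brooks and D. Grundmeier, \emph{Sum of squares conjecture: the monomial case in $\C^3$}, Math. Z. \textbf{299} (2021), 919--940.

\bibitem{BGS22} J. Brooks, D. Grundmeier and H. Schenck, \emph{Algebraic properties of Hermitian sums of squares, II}, arXiv:2111.03192.

\bibitem{CC02} L. Chiantini and C. Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. \textbf{354} (2002), 151--178.

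\bibitem{Dan05} J. P. D'Angelo, \emph{Complex variables analogues of Hilbert's seventeenth problem}, Internat. J. Math. \textbf{16} (2005), 609--627.

\bibitem{dSP} C. de Seguins Pazzis, \emph{Local linear dependence seen through duality II}, arXiv:1306.5722.

\bibitem{Ebe17} P. Ebenfelt, \emph{On the HJY gap conjecture in CR geometry vs.\ the SOS conjecture for polynomials}, Contemp. Math. \textbf{681}, Amer. Math. Soc., 2017, 125--135.

\bibitem{Fla62} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Gao25} Y. Gao, \emph{Some results related to Macaulay's theorem about Hilbert functions and applications}, arXiv:2512.21590.

\bibitem{GN23} Y. Gao and S.-C. Ng, \emph{On the rank of Hermitian polynomials and the SOS conjecture}, arXiv:2112.11655.

\bibitem{GH15} D. Grundmeier and J. Halfpap Kacmarcik, \emph{An application of Macaulay's estimate to sums of squares problems in several complex variables}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1411--1422.

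\bibitem{Hua99} X. Huang, \emph{On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions}, J. Differential Geom. \textbf{51} (1999), 13--33.

\bibitem{HJY} X. Huang, S. Ji and W. Yin, \emph{Recent progress on two problems in several complex variables}, Proceedings of the ICCM 2007, Vol.~I, 563--575.

\bibitem{HMMS} C. Huneke, P. Mantero, J. McCullough and A. Seceleanu, \emph{The projective dimension of codimension two algebras presented by quadrics}, arXiv:1304.0745.

\bibitem{McC11} J. McCullough, \emph{A family of ideals with few generators in low degree and large projective dimension}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2017--2023.

\bibitem{Qu68} D. Quillen, \emph{On the representation of Hermitian forms as sums of squares}, Invent. Math. \textbf{5} (1968), 237--242.

\bibitem{Sch00} A. Schinzel, \emph{Polynomials with Special Regard to Reducibility}, Cambridge University Press, 2000.

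\bibitem{WYZ25} Z. Wang, C. Yue and X. Zhou, \emph{Macaulay representation of the prolongation matrix and the SOS conjecture}, arXiv:2509.04314.

\bibitem{WYZ26} Z. Wang, C. Yue and X. Zhou, \emph{A Newton--Okounkov body viewpoint on the SOS conjecture}, arXiv:2512.07133.

\bibitem{WYZ} Z. Wang, C. Yue and X. Zhou, \emph{A proof of Ebenfelt's weak SOS conjecture}, arXiv:2609.27665.

\bibitem{Zak93} F. L. Zak, \emph{Tangents and Secants of Algebraic Varieties}, Transl. Math. Monogr. \textbf{127}, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
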